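# Exact threshold for the Fermi-Fermi mapping of light fermion–heavy boson mixtures on optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of the Fermi-Bose Falicov-Kimball model on the $d$-dimensional hypercubic lattice. It has been proposed that every stable mixture reduces to the spinless Fermi-Fermi model at zero temperature. We prove that this mapping holds at all fillings above a critical boson-boson repulsion, that it fails below it, and that the critical value is positive for every nonzero boson-fermion coupling. For all sufficiently large couplings, we obtain the critical value in closed form in every dimension. We also bound it on both sides at arbitrary coupling. The bounds fix its weak-coupling scaling in every dimension, with the exact coefficient in even and infinite dimensions. We further locate a first-order metal-insulator transition at integer boson filling and bound the error of the mapping at finite temperature.

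## I. INTRODUCTION

In an optical lattice loaded with light fermions and heavy bosons, the two tunneling amplitudes can differ by orders of magnitude. Dropping the boson tunneling gives the Fermi-Bose Falicov-Kimball (FK) model. Much is known rigorously about its Fermi-Fermi counterpart, including checkerboard order [1], segregation [2], and large parts of the strong-coupling phase diagram [3]. It is therefore useful to know when these results apply to heavy bosons, which can occupy a site many times.

Iskin and Freericks [4] argued that at most two consecutive boson occupancies survive at $T=0$. They concluded that the two models are equivalent for all parameters at which the mixture is thermodynamically stable, and studied finite temperatures with dynamical mean-field theory (DMFT). Their argument uses a symmetry that shifts all occupancies by one. This relates different fillings, but it does not limit the range of occupancies within a ground state.

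Other work suggests that a further condition is needed. Lewenstein *et al.* [5] showed that, without any tunneling, a fermion can expel or bind several bosons. At weak coupling, fermion-induced density waves of mobile bosons have been found from linear response and effective bosonic models [6,7]. To our knowledge, the range of validity of the mapping has not been determined for mobile fermions.

We find that there is a sharp threshold $V_c$ for the boson repulsion $U_{bb}$. Let $U=|U_{bf}|$ be the boson-fermion coupling, let $\langle\cdot\rangle$ denote the average over the free band $\epsilon(\mathbf k)$, and let $\tau^2=\langle\epsilon^2\rangle$. For every $U$ and $d$,

$$
\big\langle\sqrt{\epsilon^2+U^2}-|\epsilon|\big\rangle\le V_c\le\min\Big\{U,\ U^2\chi(U),\ U-\langle|\epsilon|\rangle+\frac{6\tau^2}{U}\Big\}. \tag{1}
$$

The function $\chi$, defined in Eq. (7), depends only on the free density of states (DOS). Our central result is that, for all $U$ above a finite $U_0(d)$,

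$$
V_c=E-U-\langle|\epsilon|\rangle,\qquad\text{where}\quad\Big\langle\frac1{E-\epsilon}\Big\rangle=\frac1{2U} \tag{2}
$$

and $E$ lies above the band. Equation (2) has no remainder term, and it holds on every sufficiently large periodic lattice. Its proof does not require the ground states of the Fermi-Fermi model, which are not known in general.

Section II defines the model and the threshold. Section III derives the energy estimates, and Sec. IV applies them to prove Eqs. (1) and (2) and their consequences. Section V concludes.

## II. LIGHT FERMION–HEAVY BOSON MIXTURES

### A. The Fermi-Bose FK Model

Let $\Lambda$ be the periodic hypercubic lattice with even side $L\ge4$ and $N=L^d$ sites. Let $A$ be its adjacency matrix and $h=-tA$ with $t>0$. The Hamiltonian is

$$
H=\sum_{x,y}h_{xy}f_x^\dagger f_y+\sum_x(Un_x-\mu_f)f_x^\dagger f_x+\sum_x\Big[\frac V2n_x(n_x-1)-\mu_bn_x\Big], \tag{3}
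$$

where $n_x=b_x^\dagger b_x$ and $V=U_{bb}$. The fermionic particle-hole transformation lets us take $U=U_{bf}>0$. We assume $V>0$. Then $H/N$ is bounded below uniformly in $N$ for all chemical potentials, so the mixture is stable.

Each $n_x$ is conserved. The lowest energy in the configuration $n$ is

$$
\Omega(n)=\sum_x\Big[\frac V2n_x(n_x-1)-\mu_bn_x\Big]+\frac12\mathrm{Tr}\big[K(n)-|K(n)|\big], \tag{4}
$$

where $K(n)=h+Un-\mu_f$ and functions on $\Lambda$ act as diagonal matrices.

Translation invariance gives $F(h)_{xx}=\langle F(\epsilon)\rangle$ for any function $F$, so $\tau^2=2dt^2$. We write $g(\mu)=\langle|\epsilon-\mu|\rangle$. This function is even and convex, and $g(0)\le\tau$. The restriction of a matrix $K$ to a set of sites $Z$ is denoted by $K_Z$, and the Hilbert-Schmidt norm by $\|\cdot\|_2$. We set $\mathrm{sgn}\,0=1$.

### B. The Mapping Threshold

We say that *the mapping holds* at $(U,V)$ if, for every $(\mu_f,\mu_b)$, there is an integer $m$ such that all minimizers of $\Omega$ have $n_x\in\{m,m+1\}$ at every site. On such configurations $n_x(n_x-1)$ is linear in $n_x$. Equation (3) then becomes the spinless Fermi-Fermi FK Hamiltonian with shifted chemical potentials.

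Suppose that the mapping holds at $V_0$. Fix $\mu_f$ and a boson filling $\rho_b\ge0$, and put $m=\lfloor\rho_b\rfloor$. As a function of $\mu_b$, $\min\Omega$ is concave and piecewise linear, with slope running from $0$ to $-\infty$. Hence, for some $\mu_b$, there is a probability distribution $\nu_0$ on the minimizers with mean filling $\rho_b$. It is supported where

$$
Q(n)=\tfrac12\sum_x(n_x-m)(n_x-m-1)
$$

vanishes. Note that $Q$ is at least the number of sites with $n_x\notin\{m,m+1\}$.

Changing $V_0$ to $V$, and changing $\mu_b$ arbitrarily, adds to $\Omega$ the term $(V-V_0)Q$ and an affine function of $\sum_xn_x$. So for $V\ge V_0$, any $\mu_b$, and any distribution $\nu$ with mean filling $\rho_b$, the averages obey

$$
\nu(\Omega)\ge\nu_0(\Omega)+(V-V_0)\,\nu(Q). \tag{5}
$$

Taking $\nu$ uniform on the minimizers at $V>V_0$ gives $\nu(Q)=0$, so the mapping also holds at $V$. Thus there is a threshold $V_c$ such that the mapping holds for $V>V_c$ and fails for $V<V_c$. The threshold depends on $L$, and our infinite-lattice estimates apply to all of its limit points.

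## III. ENERGY ESTIMATES

### A. Exchange of Bosons between Ground States

Let $n_{\max}$ and $n_{\min}$ be the extreme occupancies among all minimizers at given chemical potentials. Suppose that $R=n_{\max}-n_{\min}\ge2$, and put $w=U(R-1)$. We show that there are a site $x$, a real $\mu$, and potentials $W,W'$ with $\|W\|,\|W'\|,\|W-W'\|\le w$ such that

$$
V(R-1)\le\frac U2\big|\mathrm{sgn}(h-\mu+W)_{xx}-\mathrm{sgn}(h-\mu+W')_{xx}\big|. \tag{6}
$$

The move we use comes from the theory of discrete midpoint convexity [8].

By translation invariance, there are minimizers $n,n'$ with $\max_x|n_x-n'_x|=R$. Let $\xi_x$ be the sign of $n_x-n'_x$ where this maximum is attained, and zero elsewhere. The configurations $n-\xi$ and $n'+\xi$ stay within $[n_{\min},n_{\max}]$.

The function $\theta\mapsto\mathrm{Tr}|K+\theta U\xi|$ is convex, with subgradient $U\,\mathrm{Tr}\,\xi\,\mathrm{sgn}(K+\theta U\xi)$. Therefore

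$$
\begin{aligned}
0&\le\Omega(n-\xi)+\Omega(n'+\xi)-\Omega(n)-\Omega(n')\\
&=-V(R-1)\sum_x|\xi_x|+\frac U2\int_0^1d\theta\sum_x\xi_x\big[\mathrm{sgn}K(n-\xi+\theta\xi)-\mathrm{sgn}K(n'+\theta\xi)\big]_{xx}.
\end{aligned}
$$

The two potentials in the integrand differ by $U(n-n'-\xi)$, which has norm at most $w$. Measured from $U(n_{\max}+n_{\min})/2$, each has norm at most $UR/2\le w$. Some $x$ and $\theta$ therefore satisfy Eq. (6).

In particular, $V(R-1)\le U$. This proves $V_c\le U$, and it shows that $R\le2$ whenever $V>U/2$.

### B. Nonlinear Density Response

Define

$$
\rho_*(\omega)=\sup_\mu\frac1\pi\Big\langle\frac{\omega}{(\epsilon-\mu)^2+\omega^2}\Big\rangle,\qquad
\chi(w)=\int_w^\infty\rho_*(\omega)\frac{d\omega}{\omega}+20\rho_*(w). \tag{7}
$$

Further Lorentzian broadening cannot raise a maximum, so both functions are nonincreasing. For any potentials as in Eq. (6), we show that

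$$
\tfrac12\big|\mathrm{sgn}(h-\mu+W)_{xx}-\mathrm{sgn}(h-\mu+W')_{xx}\big|\le w\chi(w). \tag{8}
$$

For real $e$, write

$$
\mathrm{sgn}\,e=\frac2\pi\int_0^\infty\mathrm{Re}\frac{d\omega}{e-i\max(\omega,w)}+r(e).
$$

With $\phi=\arctan(w/|e|)$, we have

$$
|r(e)|=\frac2\pi(\phi-\sin\phi\cos\phi)\le\sin^2\phi=\frac{w^2}{e^2+w^2}.
$$

The inequality holds because the right side minus the left side vanishes at $\phi=0$ and $\pi/2$, and first rises and then falls in between.

Let $G$, $G'$ and $G_0$ be the resolvents at $\mu+i\omega$ of $h+W$, $h+W'$ and $h$. Since $G=(1-GW)G_0$,

$$
\|G\delta_x\|^2\le\Big(1+\frac w\omega\Big)^2\frac{\pi\rho_*(\omega)}{\omega}.
$$

The same bound holds for $G^\dagger$ and $G'$. The identity $G-G'=G(W'-W)G'$ then bounds $|G_{xx}-G'_{xx}|$ by $w$ times the right side. Taking $\omega=w$ also gives $|r(h-\mu+W)_{xx}|\le4\pi w\rho_*(w)$, and likewise for $W'$. The left side of Eq. (8) is thus at most

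$$
w\int_w^\infty\Big(1+\frac w\omega\Big)^2\rho_*(\omega)\frac{d\omega}\omega+(4+4\pi)\,w\rho_*(w).
$$

The terms $2w/\omega+w^2/\omega^2$ in the integral contribute at most $\frac52w\rho_*(w)$. Since $\frac{13}2+4\pi<20$, Eq. (8) follows.

### C. Boundary Energy of a Metallic Domain

We first record two inequalities for a Hermitian matrix $K$. Suppose that $K_{xx}=a$ and that the rest of row $x$ has norm at most $\tau$. If $K'$ is obtained by deleting site $x$, then

$$
|a|\le\mathrm{Tr}|K|-\mathrm{Tr}|K'|\le\sqrt{a^2+4\tau^2}. \tag{9}
$$

The lower bound holds because dropping off-diagonal blocks cannot raise the trace norm. The upper bound is the triangle inequality, applied to $K'$ and the matrix formed by row and column $x$.

Next, if $K$ has diagonal blocks $X,Y$ and lower off-diagonal block $C$, with $X$ invertible, then

$$
\mathrm{Tr}|K|\le\mathrm{Tr}|X|+\mathrm{Tr}|Y|+2\|X^{-1}\|\,\|C\|_2^2. \tag{10}
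$$

To see this, write $K=JXJ^\dagger+0\oplus(Y-CX^{-1}C^\dagger)$ with $J=\binom{1}{CX^{-1}}$. Then use the triangle inequality and $\mathrm{Tr}|JXJ^\dagger|\le\mathrm{Tr}\,J|X|J^\dagger$.

Now fix $0<\mu_0<2dt$. There is a $\sigma>0$ such that, for all large $L$, all $|\mu|\le\mu_0$ and all $Z\subset\Lambda$,

$$
\mathrm{Tr}|(h-\mu)_Z|\le g(\mu)|Z|-\sigma|\partial Z|, \tag{11}
$$

where $|\partial Z|$ counts the bonds leaving $Z$. This is a form of the boundary estimate of Freericks, Lieb and Ueltschi [2]. We need it on the periodic lattice and uniformly in $\mu$, so we give a short proof.

Let $S=\mathrm{sgn}(h-\mu)$, and let $\tilde S$ be the sign of $(h-\mu)_Z$, extended by zero. Put $\psi_x=(S-\tilde S)\delta_x$ for $x\in Z$. Expanding and using $\tilde S^2=1_Z$ gives

$$
g(\mu)|Z|-\mathrm{Tr}|(h-\mu)_Z|=\frac12\sum_{x\in Z}\big(\psi_x,|h-\mu|\psi_x\big). \tag{12}
$$

In particular, the left side is nonnegative for every $\mu$ and $L$.

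All nearest-neighbor elements of $S$ have a common value $S_1$, and

$$
-2dtS_1=\langle\epsilon\,\mathrm{sgn}(\epsilon-\mu)\rangle\ge\langle|\epsilon|\,1_{|\epsilon|>\mu_0}\rangle.
$$

Hence $|S_1|\ge c>0$ for large $L$. The limiting DOS has no atoms, so we can choose $\eta>0$ with $\langle1_{|\epsilon-\mu|\le\eta}\rangle\le c^2/16$ for all $\mu$ and all large $L$.

If $x\in Z$ has a neighbor $y\notin Z$, then $\psi_x(y)=S_1$. Split $\psi_x$ into its spectral parts with $|h-\mu|\le\eta$ and $|h-\mu|>\eta$. Since $\|\psi_x\|\le2$,

$$
c\le|\psi_x(y)|\le\frac c2+\eta^{-1/2}\big(\psi_x,|h-\mu|\psi_x\big)^{1/2}.
$$

There are at least $|\partial Z|/2d$ such sites $x$. Equation (11) follows with $\sigma=\eta c^2/16d$.

Finally, let $K=h+Us-\mu$, where $s$ equals $+1$, $0$ and $-1$ on sets $P$, $Z$ and $M$ that partition $\Lambda$. For $U>4dt$ and $|\mu|\le\mu_0$, the block $K_{P\cup M}$ has exactly $|M|$ negative eigenvalues, and its inverse has norm at most $(U-4dt)^{-1}$. Once $2t^2/(U-4dt)\le\sigma$, Eqs. (10) and (11) give

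$$
\mathrm{Tr}|K|\le g(\mu)|Z|+\mathrm{Tr}|K_{P\cup M}|. \tag{13}
$$

### D. Repulsion between Bound Fermions

Fermions bound to deep wells are known from the $1/U$ expansion to repel one another [3]. An exact threshold requires this statement with no error term, for every arrangement of wells.

In this subsection we set $t=1$, $D=2d$ and $u=2U$. All constants depend only on $d$. Let $E_1\ge E_2\ge\cdots$ be the eigenvalues of $A+u1_M$, and let $E$ be as in Eq. (2). We show that, for large $u$ and every $L$ and $M\subset\Lambda$,

$$
\sum_{j=1}^{|M|}E_j\le|M|E. \tag{14}
$$

Equality holds for $|M|=1$, since $E$ is the bound-state energy of a single well. Note that $u\le E\le u+D$, and that $|E_j-u|\le D$ for $j\le|M|$.

Let $\Gamma(z)=(z-A)^{-1}$ for $z>D$, and let $C$ be the block of $A$ joining $M$ to its complement. Define

$$
F(z)=[\Gamma(z)_M]^{-1}=z-A_M-C(z-A_{\Lambda\setminus M})^{-1}C^\dagger.
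$$

The matrix $u-F(z)$ is the Schur complement of a negative definite block in $A+u1_M-z$. Its $j$th largest eigenvalue therefore vanishes at $z=E_j$. For $|z-u|\le D$ we have $F'\ge1$ and $\|F''\|\le cu^{-3}$.

Put $Y=u-F(E)$, $B=F'(E)$ and $\zeta_j=E_j-E$. Since $F'\ge1$, $|\zeta_j|$ is at most the modulus of the $j$th eigenvalue of $Y$. Taylor's formula and $B\ge1$ give

$$
u-F(E_j)\le Y-(\zeta_j-cu^{-3}\zeta_j^2)B.
$$

The right side thus has at least $j$ nonnegative eigenvalues. By Sylvester's law of inertia, the $j$th eigenvalue of $B^{-1/2}YB^{-1/2}$ is at least $\zeta_j-cu^{-3}\zeta_j^2$. Summing over $j$,

$$
\sum_j\zeta_j\le\mathrm{Tr}\,B^{-1}Y+cu^{-3}\|Y\|_2^2. \tag{15}
$$

Write $\Gamma(E)_M=(1+p)/u$ and $[\Gamma(E)^2]_M=\alpha(1+q)$, where $p$ and $q$ have zero diagonal and $\alpha=u^{-2}[1+O(1/u)]$. Using $F'=F[\Gamma^2]_MF$, we find

$$
Y=up(1+p)^{-1},\qquad\mathrm{Tr}\,B^{-1}Y=\frac1{u\alpha}\mathrm{Tr}\big[(1+q)^{-1}(p+p^2)\big].
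$$

The series $\Gamma=\sum_\ell A^\ell E^{-\ell-1}$ and $\Gamma^2=\sum_\ell(\ell+1)A^\ell E^{-\ell-2}$ have nonnegative entries. For sites $x,y\in M$ at graph distance $r\ge1$, they give

$$
q_{xy}\ge[2-O(1/u)]\,p_{xy},\qquad p_{xy}\ge\tfrac12E^{-r},\qquad q_{xy}\le c(r+1)(D/E)^r.
$$

Define $k_{xy}=q_{xy}/\sqrt{p_{xy}}$ for $x\ne y$, and $k_{xx}=0$. At most $D^r$ sites lie at distance $r$ from a given site. Row sums therefore give $\|p\|,\|q\|=O(1/u)$ and $\|k\|=O(u^{-1/2})$. Moreover,

$$
q_{xy}q_{yz}\le\tfrac12k_{xy}k_{yz}(p_{xy}+p_{yz})\le\tfrac12\|k\|\,(p_{xy}k_{yz}+k_{xy}p_{yz}).
$$

Summing over $y$ shows that $\|q^2\|_2\le\|k\|^2\|p\|_2=O(1/u)\|p\|_2$.

Now use $(1+q)^{-1}=1-q+q^2(1+q)^{-1}$ and $\mathrm{Tr}\,p=0$. We obtain

$$
\mathrm{Tr}(1+q)^{-1}p\le-[2-O(1/u)]\,\|p\|_2^2,\qquad
\mathrm{Tr}(1+q)^{-1}p^2\le[1+O(1/u)]\,\|p\|_2^2.
$$

The last term of Eq. (15) is $O(1/u)\|p\|_2^2$. Hence $\sum_j\zeta_j\le-[u-O(1)]\,\|p\|_2^2\le0$, which proves Eq. (14).

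## IV. RESULTS

### A. Mapping at Weak Coupling

Equations (6) and (8) show that a failure of the mapping requires $V\le U^2\chi(w)\le U^2\chi(U)$. Hence $V_c\le U^2\chi(U)$.

Conversely, if the mapping holds, Eq. (5) says that no distribution with mean filling one has lower energy than $n\equiv1$. Take $\mu_f=U$ and the checkerboard with occupancies 0 and 2, for which $K^2=h^2+U^2$. Its energy per site exceeds that of $n\equiv1$ by

$$
\tfrac12\Big[V-\big\langle\sqrt{\epsilon^2+U^2}-|\epsilon|\big\rangle\Big].
$$

This proves the lower bound in Eq. (1). The mapping therefore fails for some stable mixtures at every $U\ne0$. Using instead an equal mixture of $n\equiv0$ and $n\equiv2$ at $\mu_f=U+\mu$ gives a second bound, $V_c\ge\langle(U-|\epsilon-\mu|)_+\rangle$ for every $\mu$.

We now let $L\to\infty$ and then $U/t\to0$. In terms of the DOS $\rho(\epsilon)$, the lower bound in Eq. (1) equals $2U^2\int_0^\infty\rho(\epsilon)\,d\epsilon/(\sqrt{\epsilon^2+U^2}+\epsilon)$. In every dimension $\rho_*(\omega)\le1/\pi\omega$.

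In one dimension, $\rho_*(\omega)\le1/(\pi\sqrt{2t\omega})$. Together with the second lower bound at $\mu=-2t$, this shows that $V_c$ is of order $U^{3/2}t^{-1/2}$.

In two dimensions, $\rho(\epsilon)=[\ln(t/|\epsilon|)+O(1)]/2\pi^2t$ inside the band, and $\rho_*(\omega)$ has the same form for small $\omega$. The upper and lower bounds then agree to leading order:

$$
V_c=\frac{U^2}{4\pi^2t}\Big[\ln^2\frac tU+O\Big(\ln\frac tU\Big)\Big]. \tag{16}
$$

For $d\ge3$, the Fourier transform of the DOS is $J_0(2ts)^d=O(|s|^{-3/2})$, so $\rho$ is bounded and Hölder continuous. The bounds give

$$
\rho(0)\Big[\ln\frac tU-O(1)\Big]\le\frac{V_c}{U^2}\le(\max\rho)\Big[\ln\frac tU+O(1)\Big]. \tag{17}
$$

For even $d$ the Fourier transform is nonnegative, so $\max\rho=\rho(0)$ and the coefficient is exact.

### B. Mapping at Strong Coupling

Suppose that the mapping fails with $U\ge6\tau$ and $V\ge U-\tau$. By Sec. III A, $R=2$ at some chemical potentials. All minimizers then have the form $n=m+s$ with $m\ge1$ and $s_x\in\{0,\pm1\}$, and each of the values $\pm1$ occurs in some minimizer. Up to a constant,

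$$
\Omega(s)=\sum_x\Big(\frac V2s_x^2+\lambda s_x\Big)-\frac12\mathrm{Tr}|h+Us-\mu|, \tag{18}
$$

where $\mu=\mu_f-Um$ and $\lambda=V(m-\frac12)+\frac U2-\mu_b$.

Replacing one $s_x=\pm1$ by $0$ in a minimizer cannot lower its energy. By Eq. (9),

$$
0\le-\tfrac V2\mp\lambda+\tfrac12\big(|U\mp\mu|+2\tau-|\mu|\big).
$$

Adding the two inequalities gives $V\le(U-|\mu|)_++2\tau$, and so $|\mu|\le3\tau\le U/2$.

With $P$, $Z$ and $M$ as in Sec. III C, define

$$
\begin{aligned}
e_\pm&=\tfrac12\big[V-U\pm\mu+g(\mu)\big]\pm\lambda,\\
\Delta(s)&=\mathrm{Tr}|h+Us-\mu|-g(\mu)|Z|-(U-\mu)|P|-(U+\mu)|M|.
\end{aligned}
$$

Then

$$
\Omega(s)-\Omega(0)=e_+|P|+e_-|M|-\tfrac12\Delta(s),\qquad e_++e_-=V-U+g(\mu). \tag{19}
$$

Put $\kappa=4\tau^2/U$. By Eq. (9), reversing the sign of one nonzero $s_x$ changes $\Delta$ by at most $\kappa$. Both signs occur in minimizers, so $|e_+-e_-|\le\kappa/2$.

Deleting the sites of $P\cup M$ one at a time and then using Eq. (12) gives $\Delta\le\kappa(|P|+|M|)$. A nonzero minimizer exists, so $\min(e_+,e_-)\le\kappa/2$. Hence $e_++e_-\le3\kappa/2$, that is,

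$$
V\le U-g(\mu)+6\tau^2/U. \tag{20}
$$

Since $g(\mu)\ge g(0)$ and $g(0)\le\tau$, this proves the last upper bound in Eq. (1) for $U\ge6\tau$. For $U<6\tau$ that bound already follows from $V_c\le U$. Equation (1) is now proved.

We turn to Eq. (2). Take $U$ and $L$ large, depending only on $d$ in units where $t=1$, and put $\gamma=E-2U\ge0$. The key inequality is

$$
\Delta(s)\le2\gamma\min(|P|,|M|)\qquad\text{for all }s\in\{0,\pm1\}^\Lambda\text{ and }|\mu|\le t. \tag{21}
$$

To prove it, note that $-K_{P\cup M}$ is a restriction of $tA+2U1_M-U+\mu$. By interlacing and Eq. (14), its $|M|$ positive eigenvalues sum to at most $|M|(E-U+\mu)$. Adding twice this sum to $\mathrm{Tr}K_{P\cup M}$ gives

$$
\mathrm{Tr}|K_{P\cup M}|\le(U-\mu)|P|+(U+\mu+2\gamma)|M|.
$$

Equation (13) then yields $\Delta\le2\gamma|M|$. The lattice is bipartite, so $\Delta$ is invariant under $(s,\mu)\to(-s,-\mu)$, and also $\Delta\le2\gamma|P|$. Equality holds in Eq. (21) for the uniform configurations, and for a single $-1$ in a background of $+1$.

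*The mapping holds for $V>U-g(0)+\gamma$.* Suppose that it fails. Equation (20) gives $g(\mu)-g(0)<6\tau^2/U$. This forces $|\mu|\le t$ for large $U$, because $g(t)-g(0)=\langle(t-|\epsilon|)_+\rangle$ has a positive limit as $L\to\infty$. Equations (19) and (21) now give

$$
\Omega(s)-\Omega(0)\ge e_+|P|+e_-|M|-\gamma\min(|P|,|M|),\qquad e_++e_->\gamma.
$$

By symmetry assume $e_+\le e_-$, and choose a minimizer with $M\ne\emptyset$. If $e_+\ge0$, the lower bound is strictly positive, so $s\equiv0$ has lower energy. If $e_+<0$, then $e_->\gamma$ and the lower bound exceeds $Ne_+$, so $s\equiv1$ has lower energy. Both cases contradict minimality.

*The mapping fails for $V<U-g(0)+\gamma$.* Take $m=1$ and $\mu=0$, so that $e_++e_-<\gamma$. Consider one empty site in a doubly occupied lattice. Relative to $\Omega(0)$, its energy is

$$
(N-1)e_++e_--\gamma<(N-2)e_+.
$$

Any distribution on $s\in\{0,1\}^\Lambda$ with the same mean filling has mean $|P|$ equal to $N-2$. By Eq. (21), its energy is at least $(N-2)e_+$. If the mapping held, this would contradict Eq. (5).

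Hence $V_c=U-g(0)+\gamma$, which is Eq. (2). On the infinite chain it reads

$$
V_c=2\sqrt{U^2+t^2}-U-4t/\pi.
$$

The failure below $V_c$ is a bulk effect. Place an empty site at the center of each of a positive density of disjoint cubes of side $\ell$, with one fermion in the lowest Dirichlet state of each cube. The comparison above then gives an energy gain of at least $V_c-V-o(1)$ per cube as $\ell\to\infty$.

### C. Metal-Insulator Transition at Integer Boson Filling

The same estimates identify ground states that lie outside the mapping. Fix $m\ge1$ and $|\mu|\le\mu_0<2dt$. Let $U$ and $L$ be large enough for Eq. (13), and let $V>U/2$. Choose $\mu_f=Um+\mu$ and $\mu_b=V(m-\frac12)+(U+\mu)/2$, and define

$$
V_{\rm MI}=\big\langle\sqrt{\epsilon^2+U^2}-|\epsilon-\mu|\big\rangle. \tag{22}
$$

For $V>V_{\rm MI}$, the only minimizer is $n\equiv m$, and the fermions form a free Fermi sea with Fermi energy $\mu$. For $V<V_{\rm MI}$, the only minimizers are the two checkerboards with occupancies $m\pm1$, and the fermions are half filled and gapped.

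To prove this, note that $\lambda=-\mu/2$ in Eq. (18). Lowering any $|s_x|\ge2$ by one changes $\Omega$ by at most $(-3V+|\mu|+U)/2<0$. Minimizers therefore have $|s_x|\le1$.

Kennedy and Lieb [1] proved that $\mathrm{Tr}|h'+Us|\le\mathrm{Tr}(h'^2+U^2)^{1/2}$ for any bipartite hopping matrix $h'$ and $s_x=\pm1$. On a connected graph, equality holds only for the two checkerboards. Apply this to $h'=h_{P\cup M}$. Since $\mu$ lies in the gap and $\sqrt{\epsilon^2+U^2}$ is convex,

$$
\mathrm{Tr}|K_{P\cup M}|\le(|P|+|M|)\big\langle\sqrt{\epsilon^2+U^2}\big\rangle-\mu\sum_xs_x.
$$

Equation (13) then gives

$$
\Omega(s)-\Omega(0)\ge\tfrac12(V-V_{\rm MI})(|P|+|M|).
$$

Equality holds for $s\equiv0$ and, among configurations with $Z=\emptyset$, exactly for the checkerboards. Both statements follow. In particular, the mapping fails in a pure crystalline phase, with no phase separation.

### D. Infinite Dimensions and Finite Temperature

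Equation (1) contains no dimension-dependent constants. We may therefore take $L\to\infty$ and then $d\to\infty$ with $t=t^*/\sqrt{4d}$, where $\rho(\epsilon)=e^{-(\epsilon/t^*)^2}/\sqrt\pi t^*$. This gives

$$
V_c=\frac{U^2}{\sqrt\pi t^*}\Big[\ln\frac{t^*}U+O(1)\Big]\quad(U\to0),\qquad
0\le V_c-U+\frac{t^*}{\sqrt\pi}\le\frac{3t^{*2}}U\quad(\text{all }U). \tag{23}
$$

The restriction matters for the main example of Ref. [4], which has $\rho_b=1$, $\rho_f=1/4$, $V=1$ and $U=1.7$ in units of $t^*$. The mapping predicts $n\equiv1$. With $\mathrm{erf}(\epsilon_F)=-1/2$, this state has energy per site $U/4-e^{-\epsilon_F^2}/2\sqrt\pi>0.200$.

Compare it with a state of three large domains. Half of the lattice is a checkerboard with occupancies 0 and 1 whose lower fermion band is filled. A quarter has $n=1$ and a quarter has $n=2$, both without fermions. The fillings are the same, and with $a=U/2$ the energy per site is

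$$
\frac V4-\frac14\big\langle\sqrt{\epsilon^2+a^2}-a\big\rangle\le\frac14-\frac{1}{8\big(\sqrt{3/2+a^2}+a\big)}<0.197.
$$

Here we applied Jensen's inequality to $x\mapsto(\sqrt{x+a^2}+a)^{-1}$ at $x=\epsilon^2$, with weight $\epsilon^2/\langle\epsilon^2\rangle$. The uniform state is thus not the ground state. The competing state breaks translation symmetry, so homogeneous DMFT does not describe it.

Above the threshold, the mapping remains accurate at low temperature. Let $w_n$ be the thermal probability that a site holds $n$ bosons, and let $m=\lfloor\rho_b\rfloor$. For every $U$, $d$, $L$ and filling, and for $0<T<V-V_c$,

$$
1-w_m-w_{m+1}\le\frac{T\ln6}{V-V_c-T}. \tag{24}
$$

Indeed, the free energy at fixed $n$ lies between $\Omega(n)-NT\ln2$ and $\Omega(n)$. Let $\nu$ be the Gibbs distribution of $n$ and $\mathcal S$ its entropy. The Gibbs variational principle gives

$$
\nu(\Omega)-\min\Omega\le NT\ln2+T\mathcal S,\qquad
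\mathcal S\le\nu(Q)+N\ln\sum_{j\in\mathbb Z}e^{-j(j-1)/2}\le\nu(Q)+N\ln3.
$$

Equation (5) with $V_0\downarrow V_c$ then yields $(V-V_c-T)\nu(Q)\le NT\ln6$, which implies Eq. (24).

## V. CONCLUSIONS

Thermodynamic stability does not suffice to reduce the Fermi-Bose FK model to its Fermi-Fermi version. The reduction holds at all fillings when the boson repulsion exceeds a threshold, and in that region the known Fermi-Fermi ground states carry over. At strong coupling, the threshold is given exactly by Eq. (2). It marks the point where a dilute gas of fermions, each displacing two bosons, becomes degenerate with a half-filled metallic domain. At weak coupling, it is of order $U^{3/2}$ in one dimension, $U^2\ln^2(t/U)$ in two, and $U^2\ln(t/U)$ in three or more.

We have not optimized $U_0(d)$, and at intermediate coupling we have only the bounds in Eq. (1). The leading weak-coupling coefficient in odd dimensions also remains open, although Eq. (17) brackets it for $d\ge3$.

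## References

[1] T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[2] J. K. Freericks, E. H. Lieb, and D. Ueltschi, Commun. Math. Phys. **227**, 243 (2002); see also P. S. Goldbaum, arXiv:cond-mat/0211183.

[3] C. Gruber and D. Ueltschi, *The Falicov-Kimball model*, arXiv:math-ph/0502041, and references therein.

[4] M. Iskin and J. K. Freericks, *Dynamical mean-field theory for light fermion–heavy boson mixtures on optical lattices*, arXiv:0908.4589.

[5] M. Lewenstein, L. Santos, M. A. Baranov, and H. Fehrmann, Phys. Rev. Lett. **92**, 050401 (2004).

[6] H. P. Büchler and G. Blatter, Phys. Rev. Lett. **91**, 130404 (2003).

[7] A. Mering and M. Fleischhauer, arXiv:1408.4472 and arXiv:1905.06910.

[8] A. Tamura and K. Tsurumi, *Directed discrete midpoint convexity*, arXiv:2001.11676; P. Favati and F. Tardella, Ricerca Operativa **53**, 3 (1990).
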